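\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{{\rm h}}
\newcommand{\B}{\dot B^{0,\frac12}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[A short proof of stability for anisotropic Navier--Stokes]
{A short proof of stability for the 3-D anisotropic Navier--Stokes equations in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burq, Liu and Zhang recently proved that solutions of the three-dimensional Navier--Stokes equations with only horizontal viscosity depend continuously on their initial data in the critical space $\B$. We give a short proof of this theorem, with an explicit modulus of continuity. The Besov norm is replaced by a Hilbert norm built from the data. The nonlinear analysis then reduces to one energy inequality and one pointwise inequality between weights, and needs neither paraproducts nor Chemin--Lerner spaces. The only result on the equations that we quote is local existence.
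\end{abstract}
\maketitle

\noindent{\sl Keywords:} Anisotropic Navier--Stokes equations, continuous dependence, critical spaces, weighted energy estimates.

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\section{Introduction}

This paper is concerned with the dependence on the initial data of solutions to the Navier--Stokes system without vertical viscosity:
\begin{equation*}
(ANS)\quad\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta_\h u=-\nabla p,\qquad (t,x)\in\R^+\times\R^3,\\[2pt]
\dive u=0,\\[2pt]
u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
Here $u=(u^\h,u^3)$ is the velocity, $p$ is the pressure, and $\Delta_\h=\partial_1^2+\partial_2^2$.

Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} constructed local solutions for data with $s>\frac12$ vertical derivatives in $L^2$, and Iftimie \cite{Ift} showed that they are unique. The endpoint $s=\frac12$ corresponds to the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ of the system, and leads to the following space. Throughout, $\wh a(\xi)$, $\xi\in\R$, is the unitary Fourier transform of $a$ \emph{in the variable $x_3$ alone}; it is a function of $x_\h\in\R^2$.

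\begin{defi}
For $j\in\Z$, let $I_j=\{\xi\in\R:2^j\le|\xi|<2^{j+1}\}$. The space $\B$ consists of those $a$ for which $\wh a\in L^1(\R;L^2(\R^2))$ and
\[
\|a\|_{\B}:=\sum_{j\in\Z}d_j(a)<\infty,\qquad d_j(a):=2^{\frac j2}\|\wh a\|_{L^2(I_j;L^2(\R^2))}.
\]
A strong solution on $[0,T]$ is a distributional solution of $(ANS)$, with $u\cdot\nabla u=\dive(u\otimes u)$, such that
\[
\|u\|_{E_T}:=\|u\|_{L^\infty_T(\B)}+\|\nabla_\h u\|_{L^2_T(\B)}<\infty.
\]
\end{defi}

The usual definition by smooth dyadic blocks gives an equivalent norm. Paicu \cite{Paicu} proved existence and uniqueness in this space; see \cite{CZ} for an extension to spaces of negative horizontal index. We use only the existence part of his theorem.

\begin{thmA}[{\cite[Theorem 1]{Paicu}}]
For every divergence-free $u_0\in\B$, the system $(ANS)$ has a strong solution on $[0,T]$ for some $T>0$.
\end{thmA}

Continuous dependence is more delicate, because the equation for the difference of two solutions loses a vertical derivative. For $s>\frac12$ it is due to Zhang and Zhu (see the account in \cite{BLZ}). The method of Bona and Smith \cite{BS}, like its abstract form in \cite{ABITZ}, requires a Lipschitz estimate in a weaker norm, and no such estimate is available at the endpoint. The critical case was settled by Burq, Liu and Zhang \cite{BLZ}. Our purpose is to give a short proof of their theorem.

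\begin{thm}\label{thm1}
Let $u^\infty$ be a strong solution of $(ANS)$ on $[0,T]$ with data $u_0^\infty\in\B$, and let $u_0^n$ be divergence-free fields converging to $u_0^\infty$ in $\B$. Then for all large $n$ the system $(ANS)$ has a unique strong solution $u^n$ on $[0,T]$ with data $u_0^n$, and
\[
\lim_{n\to\infty}\Bigl(\|u^n-u^\infty\|_{L^\infty_T(\B)}+\|\nabla_\h(u^n-u^\infty)\|_{L^2_T(\B)}\Bigr)=0.
\]
\end{thm}

We deduce it from a quantitative statement. For $a\in\B$ and $J\in\N$, set
\[
\theta_J(a):=\sum_{j\in\Z}\min(1,2^{j-J})\bigl(d_j(a)+2^{-|j|}\bigr).
\]
By dominated convergence, $\theta_J(a)\to0$ as $J\to\infty$.

\begin{thm}\label{thm2}
For every $R\ge1$ there are $C_R,\gamma>0$ with the following property. Let $u,v$ be strong solutions on $[0,T]$ with data $u_0,v_0$, such that
\begin{equation}\label{hyp}
\max\bigl(T,\|u\|_{E_T},\|v\|_{E_T}\bigr)\le R\quad\text{and}\quad\|u_0-v_0\|_{\B}\le\delta
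\end{equation}
for some $\delta\in(0,1]$. Then
\begin{equation}\label{modulus}
\|u-v\|_{E_T}^2\le C_R\inf_{J\in\N}\Bigl(4^J\exp\bigl(-|\ln\delta|^\gamma\bigr)+\delta+\theta_J(v_0)\Bigr).
\end{equation}
\end{thm}

\begin{rmk}
Let us say what is borrowed and where the simplification lies.
\begin{itemize}
\item[(1)] The outline is that of \cite{BLZ}: propagate a weight adapted to the data, estimate the difference in a weak norm, and interpolate. Weights adapted to the data appear earlier in Tao's frequency envelopes \cite{Tao} and in the work of Koch and Tzvetkov \cite{KT}. Measuring the difference with $-\frac12$ vertical derivatives is Iftimie's idea \cite{Ift}. The double-logarithmic Osgood argument at the endpoint is Paicu's \cite{Paicu}. We prove all the estimates that we need.

\item[(2)] In \cite{BLZ} the weighted norm is an $\ell^1$ sum, and so is the low-frequency part of the weak norm. This calls for time-weighted Chemin--Lerner norms and for separate arguments at low and high frequencies. The difference estimate alone takes eight trilinear lemmas, each split into three by Bony's decomposition. Here both norms are Hilbert norms, and the estimates hold pointwise in time. One inequality (Lemma \ref{energy}) serves for a solution and for a difference, and the frequency interactions in the weak norm are settled by the two cases of Lemma \ref{symbol}.

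\item[(3)] The passage to Hilbert norms rests on a classical fact, going back to Beurling \cite{Beu} and Herz \cite{Herz}: $\dot B^{1/2}_{2,1}(\R)$ is a union of weighted $L^2$ spaces on the Fourier side. Proposition \ref{weight} is an explicit form of it.
\end{itemize}
\end{rmk}

\noindent\textbf{Notations:} The letter $C$ denotes absolute constants, and $A\lesssim B$ means $A\le KB$ with $K$ depending only on $R$. We write $L^2_\h$ and $H^1_\h$ for $L^2(\R^2)$ and $H^1(\R^2)$, and $\|\cdot\|_q$ for the norm of $L^q(\R_\xi)$. For $0\le s\le1$, we put
\[
[a]_s(\xi):=\|\wh a(\xi)\|_{L^2_\h}^{1-s}\|\wh a(\xi)\|_{H^1_\h}^{s}
\qquad\text{and}\qquad\rho(\xi):=\frac1{1+|\xi|}.
\]
The vertical frequencies $\xi,\eta,\zeta$ in a trilinear expression satisfy $\xi+\eta+\zeta=0$, and $\iint$ denotes integration over $(\xi,\eta)\in\R^2$. The elementary inequalities \eqref{holder}--\eqref{absorb} are collected in Appendix \ref{app}.

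\section{Strategy and structure of the proof}

We first introduce the norms that replace the Besov norm.

\begin{defi}
A weight is an even function $\mu:\R\setminus\{0\}\to(0,\infty)$ such that
\begin{equation}\label{moderate}
\mu(\xi')\le\max\bigl(|\xi'/\xi|,|\xi/\xi'|\bigr)\,\mu(\xi)\qquad\text{for all }\xi,\xi'\neq0.
\end{equation}
It is called increasing if it is a non-decreasing function of $|\xi|$. We set
\[
\|a\|_\mu:=\|\mu[a]_0\|_2,\qquad
\|u\|_{E_T(\mu)}:=\sup_{0\le t\le T}\|u(t)\|_\mu+\Bigl(\int_0^T\|\nabla_\h u\|_\mu^2\,dt\Bigr)^{\frac12}.
\]
\end{defi}

Note that $\|\mu[a]_1\|_2^2=\|a\|_\mu^2+\|\nabla_\h a\|_\mu^2$. An increasing weight is subadditive, because $\mu(\xi)/|\xi|$ is non-increasing in $|\xi|$. Any weight varies by a factor at most $2$ on $I_j$, so that
\begin{equation}\label{CS}
d_j(a)\le C\|1/\mu\|_{L^2(I_j)}\|\mu[a]_0\|_{L^2(I_j)}.
\end{equation}
Thus $\|\cdot\|_\mu$ controls the $\B$ norm whenever $1/\mu\in L^2$. Conversely, any two data have finite norm for some weight of this kind.

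\begin{prop}[Choice of the weight]\label{weight}
Let $u_0,v_0$ have norm at most $R$ in $\B$. There is an increasing weight $m$ such that
\begin{gather}
|\xi|^{\frac12}\lesssim m(\xi),\qquad\|1/m\|_2\lesssim1,\label{m1}\\
\|a\|_m^2\le5\|a\|_{\B}\qquad\text{for }a\in\{u_0,\,v_0,\,u_0-v_0\},\label{m2}\\
\int_{|\xi|\ge2^J}m^{-2}\,d\xi\le C\bigl(\|u_0-v_0\|_{\B}+\theta_J(v_0)\bigr)\qquad\text{for }J\in\N.\label{m3}
\end{gather}
\end{prop}

The flow propagates every increasing weight, with a constant that does not depend on the weight.

\begin{prop}[Propagation]\label{tame}
Let $u$ be a strong solution on $[0,T]$ with $T\le R$ and $\|u\|_{E_T}\le R$. Then $u\in C([0,T];\B)$, and
\[
\|u\|_{E_T(m)}\lesssim\|u_0\|_m\qquad\text{for every increasing weight }m.
\]
\end{prop}

We measure the difference of two solutions with a smaller weight, which behaves like $m$ near the origin and like $|\xi|^{-\frac12}$ at infinity.

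\begin{prop}[Difference estimate]\label{weak}
Let $u,v$ be strong solutions satisfying \eqref{hyp}. With $m$ given by Proposition \ref{weight}, set $\sigma:=(m^{-2}+1+|\xi|)^{-\frac12}$. Then $\sigma$ is a weight and, for some $\gamma>0$ depending only on $R$,
\[
\|u-v\|_{E_T(\sigma)}^2\lesssim\exp\bigl(-|\ln\delta|^\gamma\bigr).
\]
\end{prop}

These propositions are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Let us first derive the theorems from them.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $w=u-v$. We sum \eqref{CS} with $\mu=\sigma$ over $j<J$ and with $\mu=m$ over $j\ge J$. Since $\int_{|\xi|<2^J}\sigma^{-2}\,d\xi\lesssim4^J$, the Cauchy--Schwarz inequality and \eqref{m3} give
\[
\|w\|_{E_T}^2\lesssim4^J\|w\|_{E_T(\sigma)}^2+\bigl(\delta+\theta_J(v_0)\bigr)\|w\|_{E_T(m)}^2.
\]
By Proposition \ref{tame} and \eqref{m2}, $\|w\|_{E_T(m)}\le\|u\|_{E_T(m)}+\|v\|_{E_T(m)}\lesssim1$. Proposition \ref{weak} now yields \eqref{modulus}.
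\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For fixed $R$ and $v_0$, the right-hand side of \eqref{modulus} tends to $0$ with $\delta$. In particular, strong solutions are unique. By Theorem A, each $u_0^n$ therefore generates a maximal solution $u^n$ on an interval $[0,T_n^*)$.

Let $R=T+\|u^\infty\|_{E_T}+1$, and let $\phi_n(t)=\|u^n-u^\infty\|_{E_t}$ for $t\in[0,T]\cap[0,T_n^*)$. By Proposition \ref{tame}, $\phi_n$ is continuous, with $\phi_n(0)=\|u_0^n-u_0^\infty\|_{\B}\to0$. Theorem \ref{thm2}, applied on $[0,t]$ with $v=u^\infty$, provides numbers $\omega_n\to0$, independent of $t$, such that
\[
\phi_n(t)\le1\quad\Longrightarrow\quad\phi_n(t)\le\omega_n.
\]
Once $\phi_n(0)<1$ and $\omega_n<1$, continuity forces $\phi_n\le\omega_n$ on all of $[0,T]\cap[0,T_n^*)$.

If $T_n^*\le T$ for such an $n$, then $u^n$ is a strong solution on $[0,T_n^*]$. It is continuous in $\B$ on this closed interval by Proposition \ref{tame}, and Theorem A extends it beyond $T_n^*$, a contradiction. Hence $T_n^*>T$ and $\|u^n-u^\infty\|_{E_T}\le\omega_n$.
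\end{proof}

\section{A weight adapted to the initial data}\label{S3}

\begin{proof}[Proof of Proposition \ref{weight}]
We take for $m^{-2}$ a sum of Poisson kernels:
\[
m(\xi)^{-2}:=\sum_{j\in\Z}\alpha_j\frac{2^j}{4^j+\xi^2},\qquad\alpha_j:=d_j(u_0)+d_j(v_0)+2^{-|j|}.
\]
As functions of $|\xi|$, $m^{-2}$ decreases and $\xi^2m^{-2}$ increases, so $m$ is an increasing weight. Each kernel is at most $1/(2|\xi|)$ and has integral $\pi$. Since $\sum_j\alpha_j\le2R+3$, we get \eqref{m1}.

On $I_j$ we have $m^2\le5\cdot2^j/\alpha_j$. The three fields in \eqref{m2} satisfy $d_j(a)\le\alpha_j$, whence
\[
\|a\|_m^2\le5\sum_{j}d_j(a)^2/\alpha_j\le5\|a\|_{\B}.
\]
Finally, the integral of the $j$-th kernel over $|\xi|\ge2^J$ is at most $\pi\min(1,2^{j-J})$, and $\alpha_j\le d_j(u_0-v_0)+2d_j(v_0)+2^{-|j|}$. This gives \eqref{m3}.
\end{proof}

\section{Propagation of the weighted regularity}\label{S4}

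We begin with the time regularity of a strong solution $u$. The $\B$ norm of $a$ controls both $\|[a]_0\|_1$ and $\|a\|_{|\xi|^{1/2}}$. By the subadditivity of $|\xi|^{\frac12}$ and \eqref{holder}--\eqref{product},
\[
\|u\otimes u\|_{|\xi|^{1/2}}\le C\|[u]_{\frac12}\|_1\,\||\xi|^{\frac12}[u]_{\frac12}\|_2
\le C\|u\|_{\B}\bigl(\|u\|_{\B}+\|\nabla_\h u\|_{\B}\bigr),
\]
which belongs to $L^2(0,T)$. Let $P_k$ be the cut-off to $2^{-k}\le|\xi|<2^k$, and let $V=L^2(\R_{x_3};H^1_\h)$. Then $P_ku\in L^2_T(V)$. Eliminating the pressure by the Leray projector, which is bounded on $V'$, we also find $\partial_tP_ku\in L^2_T(V')$. By the Lions--Magenes lemma (see Appendix \ref{app}),
\begin{equation}\label{cont}
P_ku\in C([0,T];L^2(\R^3)),
\end{equation}
and energy computations on $P_ku$ are legitimate. In particular $u(t)$ is defined for every $t\in[0,T]$, and $\|u(t)\|_{\B}\le\|u\|_{E_T}$ by Fatou's lemma.

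Both remaining propositions follow from the next lemma.

\begin{lem}\label{energy}
Let $u,v$ be strong solutions on $[0,T]$, and let $w=u-v$. Let $\nu$ be an increasing weight such that $|\xi|^{\frac12}/\nu$ is bounded and $u,v$ have finite $E_T(\nu)$ norms. Let $\mu$ be a weight such that $\mu$ and $\mu/\nu$ are bounded. Then $\|w\|_\mu^2$ is absolutely continuous on $[0,T]$. At almost every time we have, for all $\e\in(0,\frac12]$,
\begin{equation}\label{EI}
\frac d{dt}\|w\|_\mu^2+2\|\nabla_\h w\|_\mu^2\le\frac C{\sqrt\e}\iint\mu(\zeta)^2\Bigl(Q_u+\bigl(1+|\xi|\rho(\eta)\bigr)Q_v\Bigr),
\end{equation}
where $C$ is an absolute constant and
\[
Q_a:=\Bigl([a]_1(\xi)\,[w]_{1-\e}(\eta)+[a]_{1-\e}(\xi)\,[w]_1(\eta)\Bigr)[w]_\e(\zeta).
\]
\end{lem}

\begin{proof}
Up to a gradient, $\partial_tw-\Delta_\h w$ equals $-u\cdot\nabla w-w\cdot\nabla v$. For $a,b\in\{u,v,w\}$, set
\[
F_{a,b}(\xi,\eta):=\int_{\R^2}\Bigl(\wh a^\h(\xi)\cdot\nabla_\h\wh b(\eta)+i\eta\,\wh a^3(\xi)\,\wh b(\eta)\Bigr)\cdot\wh w(\zeta)\,dx_\h.
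\]

\noindent$\bullet$ \emph{The energy identity.} We claim that for all $t\in[0,T]$,
\begin{equation}\label{identity}
\begin{aligned}
\|w(t)\|_\mu^2-\|w(0)\|_\mu^2&+2\int_0^t\|\nabla_\h w\|_\mu^2\,dt'\\
&=-\sqrt{2/\pi}\,\operatorname{Re}\int_0^t\!\iint\mu(\zeta)^2\bigl(F_{u,w}+F_{w,v}\bigr)\,dt'.
\end{aligned}
\end{equation}
By the discussion above, this holds with $\mu$ cut off to $2^{-k}\le|\xi|<2^k$. To let $k\to\infty$, it suffices to check that the last integral converges absolutely. By \eqref{product},
\[
|F_{a,b}|\le C(1+|\eta|)\,[a]_{\frac12}(\xi)\,[b]_1(\eta)\,[w]_{\frac12}(\zeta).
\]
Our assumptions bound $\mu(\zeta)^2(1+|\eta|)$ by a multiple of
\[
\nu(\zeta)^2+\nu(\eta)^2\le\nu(\xi)\nu(\zeta)+\nu(\xi)\nu(\eta)+2\nu(\eta)\nu(\zeta).
\]
By \eqref{holder}, the norms $\|[a]_s\|_1$ and $\|\nu[a]_s\|_2$ belong to $L^{2/s}(0,T)$. Absolute convergence thus follows from \eqref{young} and H\"older's inequality in time. It remains to bound the integrand of \eqref{identity} at a fixed time.

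\smallskip
\noindent$\bullet$ \emph{The term $u\cdot\nabla w$.} An integration by parts in $x_\h$ gives
\[
F_{u,w}(\xi,\eta)+F_{u,w}(\xi,\zeta)=-\int_{\R^2}\bigl(\dive_\h\wh u^\h(\xi)+i\xi\,\wh u^3(\xi)\bigr)\,\wh w(\eta)\cdot\wh w(\zeta)\,dx_\h=0.
\]
Exchanging $\eta$ and $\zeta$, we see that $\iint\min(\mu(\eta),\mu(\zeta))^2F_{u,w}=0$. We may therefore replace the factor $\mu(\zeta)^2$ in front of $F_{u,w}$ by $(\mu(\zeta)^2-\mu(\eta)^2)_+$. By \eqref{moderate},
\[
\mu(\eta)/\mu(\zeta)\ge\min\bigl(|\eta/\zeta|,|\zeta/\eta|\bigr)\ge1-|\xi/\eta|,
\]
and since $1-r^2\le2(1-r)$, it follows that
\[
\bigl(\mu(\zeta)^2-\mu(\eta)^2\bigr)_+\le\mu(\zeta)^2\min\bigl(1,2|\xi/\eta|\bigr).
\]
This moves the vertical derivative onto $u^3$, and $|\xi\,\wh u^3(\xi)|=|\dive_\h\wh u^\h(\xi)|$. The new integrand is thus at most
\[
C\mu(\zeta)^2\int_{\R^2}\Bigl(|\wh u(\xi)||\nabla_\h\wh w(\eta)|+|\nabla_\h\wh u(\xi)||\wh w(\eta)|\Bigr)|\wh w(\zeta)|\,dx_\h
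\le\frac C{\sqrt\e}\,\mu(\zeta)^2Q_u.
\]
Here we put the differentiated factor in $L^2_\h$ and applied \eqref{product} to the other two, with $g=\wh w(\zeta)$.

\smallskip
\noindent$\bullet$ \emph{The term $w\cdot\nabla v$.} We exchange the names of $\xi$ and $\eta$. As $\dive w=0$, we have $\|\wh w^3(\eta)\|_{L^2_\h}\le C\rho(\eta)[w]_1(\eta)$. Hence, by \eqref{product},
\[
|F_{w,v}(\eta,\xi)|\le\frac C{\sqrt\e}\Bigl([v]_1(\xi)[w]_{1-\e}(\eta)+|\xi|\rho(\eta)[v]_{1-\e}(\xi)[w]_1(\eta)\Bigr)[w]_\e(\zeta).
\]
This proves \eqref{EI}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
We apply Lemma \ref{energy} with $v=0$, $\e=\frac12$, $\nu=|\xi|^{\frac12}$ and the increasing weight $\mu=\min(m,k,k|\xi|^{\frac12})$, where $k\ge1$. Put
\[
g=1+\|\nabla_\h u\|_{\B},\qquad X=g\|u\|_\mu,\qquad Y=\|\mu[u]_1\|_2.
\]
Then $\int_0^Tg^2\,dt\lesssim1$ and $\|[u]_s\|_1\lesssim g^s$. From $\mu(\zeta)^2\le(\mu(\xi)+\mu(\eta))\mu(\zeta)$, \eqref{young} and \eqref{holder}, we get
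\begin{align*}
\frac d{dt}\|u\|_\mu^2+2\|\nabla_\h u\|_\mu^2
&\lesssim\Bigl(g\|\mu[u]_{\frac12}\|_2+g^{\frac12}\|\mu[u]_1\|_2\Bigr)\|\mu[u]_{\frac12}\|_2\\
&\le XY+X^{\frac12}Y^{\frac32}.
\end{align*}
By \eqref{absorb}, this implies $\frac d{dt}\|u\|_\mu^2+\|\nabla_\h u\|_\mu^2\lesssim g^2\|u\|_\mu^2$. Gronwall's lemma gives $\|u\|_{E_T(\mu)}\lesssim\|u_0\|_\mu\le\|u_0\|_m$, and we let $k\to\infty$ by monotone convergence.

Now take for $m$ the weight that Proposition \ref{weight} associates with $u_0$ and $v_0=0$. Then $\|u(t)\|_m$ is bounded and $1/m\in L^2$. By \eqref{CS}, $P_ku(t)\to u(t)$ in $\B$ uniformly in $t$. In view of \eqref{cont}, $u\in C([0,T];\B)$.
\end{proof}

\section{The difference estimate in the weak norm}\label{S5}

Let $m$ and $\sigma$ be as in Proposition \ref{weak}. Condition \eqref{moderate}, written in terms of $\mu^{-2}$, is preserved under sums, so $\sigma$ is a weight. Moreover $\sigma\le m$ and $\sigma^2\le\rho$. The following inequality takes the place of subadditivity.

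\begin{lem}\label{symbol}
For all nonzero $\xi,\eta,\zeta$ with $\xi+\eta+\zeta=0$,
\[
\sigma(\zeta)^2\bigl(1+|\xi|\rho(\eta)\bigr)\lesssim\sigma(\eta)\sigma(\zeta)+m(\xi)\rho(\eta)\sigma(\zeta)+m(\xi)\sigma(\eta)\rho(\zeta).
\]
\end{lem}

\begin{proof}
If $|\xi|\ge2|\eta|$, then $\sigma(\zeta)\le2\sigma(\xi)$ and $1+|\xi|\rho(\eta)\le2(1+|\xi|)\rho(\eta)$. By \eqref{m1}, $(1+|\xi|)\sigma(\xi)\le m(\xi)+|\xi|^{\frac12}\lesssim m(\xi)$. So the second term on the right suffices.

If $|\xi|<2|\eta|$, then $1+|\xi|\rho(\eta)\le3$ and $m(\zeta)\le m(3\eta)\le3m(\eta)$. Together with $|\eta|\le|\zeta|+|\xi|$, this gives $\sigma(\eta)^{-2}\le9\sigma(\zeta)^{-2}+|\xi|$. Taking square roots and multiplying by $\sigma(\eta)\sigma(\zeta)^2$, we find
\[
\sigma(\zeta)^2\le3\sigma(\eta)\sigma(\zeta)+|\xi|^{\frac12}\sigma(\eta)\rho(\zeta).
\]
We conclude by \eqref{m1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
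Let $w=u-v$ and $G=1+\|\nabla_\h u\|_m+\|\nabla_\h v\|_m$. By Propositions \ref{weight} and \ref{tame} and by \eqref{holder},
\begin{equation}\label{G}
\int_0^TG^2\,dt\lesssim1\quad\text{and}\quad\|[a]_s\|_1\lesssim\|m[a]_s\|_2\lesssim G^s\quad\text{for }a\in\{u,v,w\}.
\end{equation}
Fix a real number $N\ge e^2$, and put
\[
y=\|w\|_\sigma+e^{-N},\qquad Y=\|\sigma[w]_1\|_2+e^{-N}G.
\]
By \eqref{holder}, $\|\sigma[w]_s\|_2\le y^{1-s}Y^s$. Since $(\rho/\sigma)^2\le m^{-2}+\rho$, the integral of $(\rho/\sigma)^2$ over $|\xi|\le e^N$ is $\lesssim N$. Using the Cauchy--Schwarz inequality on this set, and $\rho\le e^{-N}$ outside it, we obtain
\begin{equation}\label{log}
\|\rho[w]_s\|_1\lesssim\sqrt N\,\|\sigma[w]_s\|_2+e^{-N}G^s\lesssim\sqrt N\,y^{1-s}Y^s.
\end{equation}

We now apply \eqref{young} to each of the three terms of Lemma \ref{symbol}, taking the $L^1$ norm in $\xi$, in $\eta$ and in $\zeta$ respectively. For $a\in\{u,v\}$ and $r,s,\e\in[0,1]$, \eqref{G} and \eqref{log} give
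\[
\iint\sigma(\zeta)^2\bigl(1+|\xi|\rho(\eta)\bigr)[a]_r(\xi)\,[w]_s(\eta)\,[w]_\e(\zeta)\lesssim\sqrt N\,G^r\,y^{2-s-\e}\,Y^{s+\e}.
\]
We use this with $(r,s)=(1,1-\e)$ and $(1-\e,1)$ in Lemma \ref{energy}, where we take $\mu=\sigma$ and $\nu=m$. The result is
\[
\frac d{dt}\|w\|_\sigma^2+2\|\nabla_\h w\|_\sigma^2\lesssim\sqrt{N/\e}\,\Bigl(Gy\,Y+(Gy)^{1-\e}Y^{1+\e}\Bigr).
\]
Choose $\e=1/\ln N$, and let $X=\sqrt{N\ln N}\,Gy$. Since $(\sqrt{N\ln N})^{\e}\le N^\e=e$, the right-hand side is at most $XY+eX^{1-\e}Y^{1+\e}$. Moreover $\frac12Y^2\le\|\nabla_\h w\|_\sigma^2+X^2$. By \eqref{absorb}, we conclude that at almost every time, for all $N\ge e^2$,
\begin{equation}\label{osgood}
\frac d{dt}\|w\|_\sigma^2+\|\nabla_\h w\|_\sigma^2\lesssim G^2N\ln N\,\bigl(\|w\|_\sigma^2+e^{-2N}\bigr).
\end{equation}

To integrate this, consider the absolutely continuous function
\[
Z(t)=\delta+\|w(t)\|_\sigma^2+\int_0^t\|\nabla_\h w\|_\sigma^2\,dt'.
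\]
As $\sigma\le m$, \eqref{m2} gives $Z(0)\le6\delta$, and Proposition \ref{tame} gives $Z\le K$ for some $K\ge6$ depending only on $R$. In \eqref{osgood} we take
\[
N=N(t):=e^2+\ln\bigl(K/Z(t)\bigr).
\]
Then $e^{-2N}\le Z$, so that $-N'=Z'/Z\lesssim G^2N\ln N$, that is, $-(\ln\ln N)'\lesssim G^2$. By \eqref{G}, there is $\gamma>0$, depending only on $R$, such that
\[
N(t)\ge N(0)^\gamma\ge|\ln\delta|^\gamma\qquad\text{for }t\in[0,T].
\]
Hence $Z(t)=Ke^{e^2}e^{-N(t)}\lesssim\exp(-|\ln\delta|^\gamma)$ on $[0,T]$, as claimed.
\end{proof}

\appendix
\section{Elementary tools}\label{app}

Let $f,g,h$ be non-negative functions on $\R$. For $q\in\{1,2\}$ and $0\le s\le1$, H\"older's inequality gives
\begin{equation}\label{holder}
\|f[a]_s\|_q\le\|f[a]_0\|_q^{1-s}\,\|f[a]_1\|_q^{s}.
\end{equation}
Young's convolution inequality reads
\begin{equation}\label{young}
\iint f(\xi)g(\eta)h(\zeta)\le\|f\|_1\|g\|_2\|h\|_2,
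\end{equation}
and the $L^1$ norm may be placed on any of the three factors.

For $f,g\in H^1_\h$ and $0<\e\le\frac12$,
\begin{equation}\label{product}
\|fg\|_{L^2_\h}\le\frac C{\sqrt\e}\,\|f\|_{L^2_\h}^{\e}\|f\|_{H^1_\h}^{1-\e}\,\|g\|_{L^2_\h}^{1-\e}\|g\|_{H^1_\h}^{\e}.
\end{equation}
This follows from H\"older's inequality with exponents $2/\e$ and $2/(1-\e)\le4$, and from the classical bound
\[
\|f\|_{L^p(\R^2)}\le C\sqrt p\,\|f\|_{L^2_\h}^{\frac2p}\|\nabla_\h f\|_{L^2_\h}^{1-\frac2p},\qquad2<p<\infty.
\]
To see the latter, let $r=2p/(p-2)$, so that $\int_{\R^2}(1+|k|^2)^{-r/2}\,dk=\pi(p-2)/2$. The Hausdorff--Young and H\"older inequalities then give $\|f\|_{L^p(\R^2)}\le C\sqrt p\,\|f\|_{H^1_\h}$, and one optimizes over dilations.

For $X,Y\ge0$, $K\ge1$ and $0\le\e\le\frac12$,
\begin{equation}\label{absorb}
KX^{1-\e}Y^{1+\e}\le\tfrac14Y^2+64K^4X^2.
\end{equation}
Indeed, the first term on the right suffices if $Y\ge16K^2X$, and the second suffices otherwise.

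Finally, we recall the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}. Let $V\subset H\subset V'$ be Hilbert spaces with continuous dense inclusions. If $f\in L^2(0,T;V)$ and $\partial_tf\in L^2(0,T;V')$, then $f\in C([0,T];H)$ after modification on a null set, and $\frac d{dt}\|f\|_H^2=2\langle\partial_tf,f\rangle$.

\end{document}
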